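# Exact theory for two-photon photoemission: sign and size of the temperature effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have attributed the increase of the two-photon photoemission (2PPE) relaxation time of Cu with temperature to elastic electron-phonon scattering. We solve the underlying Boltzmann equation and derive inequalities valid throughout the ballistic-to-diffusive crossover. For any secondary-electron cascade, the signal increases strictly with the phonon scattering rate at every delay, and so does the relaxation time fitted at fixed amplitude. The integrated signal grows more slowly than $\sqrt{T}$, and the exponent 1/2 is optimal. For primary electrons and Auger electrons from immobile holes, the mean delay and the time fitted with a free amplitude also increase strictly, for all material parameters. With a general cascade the mean delay can decrease, and we bound its change in both directions.

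---

Time-resolved 2PPE follows the occupation of excited states in a metal on the femtosecond scale and is a main source of data on hot-electron lifetimes [1,2]. The relaxation time extracted from a trace differs from the lifetime, because secondary electrons refill the level and transport empties the probed layer [1,3]. Petek, Nagano, and Ogawa found that in Cu this time grows on heating [4], although the Fermi-liquid lifetime should drop slightly. Knorren, Bouzerar, and Bennemann (KBB) reproduced the effect by integrating a Boltzmann equation numerically at 50 and 300 K [5], building on Refs. [6,7]. They traced it to phonons turning ballistic motion into diffusion.

Later work includes the superdiffusion model [8], back-side pumping experiments with transport simulations [9], and, most recently, a depth-resolved calculation with full collision integrals and two directions of motion [10]. These calculations are numerical and refer to particular parameters. Exact solutions are known for relaxation without transport [11] and for one-speed transport without a cascade [12]. To our knowledge, neither the sign of the temperature effect nor a limit on its size has been established in general.

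In this paper we derive both. Note that the sign is not obvious. Scattering holds back electrons heading into the bulk, but it also removes electrons that would have moved along the surface. Moreover, a larger signal need not be a slower one, and we give an example in which it is faster.

We start from the KBB equation at weak excitation. A label $x$ collects the excitation energy, spin, band, and electron or hole character, and may be continuous or discrete. Let $\mu$ be the direction cosine along the depth $z>0$, and let $\bar f$ be the average of $f$ over $\mu\in[-1,1]$. The density of excitations after an instantaneous pump obeys

$$
\partial_t f+v_x\mu\,\partial_z f=Q_x e^{-z/d_1}\delta(t)-\frac{f}{\tau_x}+\int dx'\,P(x,x')\bar f(x')+\Gamma(\bar f-f).\tag{1}
$$

Here $Q_x\ge0$ is the optical excitation, $d_1$ the penetration depth, and $\tau_x$ the electron-electron lifetime. The kernel $P\ge0$ generates cascade and Auger electrons, isotropically and at lower excitation energy. The last term is the elastic phonon term of Ref. [5], whose Pauli factors cancel identically.

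As in Ref. [5], temperature enters only through $\Gamma$, which increases with $T$ and equals $2\pi\lambda k_BT/\hbar$ at high temperature. We take the surface to reflect specularly. On the states feeding the observed level, $Q$, $P$, $v$, $\tau$, and $1/\tau$ are bounded but otherwise arbitrary. A state is called mobile if $v_x>0$. The observed level is assumed mobile and populated.

With escape depth $d_2$, the response of the observed level $x$ is

$$
S(t)=\Big(\frac1{d_1}+\frac1{d_2}\Big)\int_0^\infty dz\,e^{-z/d_2}\bar f(x,z,t),\tag{2}
$$

so that $S(0^+)=Q_x$ is independent of $T$. The measured intensity $I(\Delta t)$ is the convolution of $S$ with the nonnegative pump-probe cross-correlation, symmetrized in $\Delta t$ for equal pulses. We define the yield and the mean delay by

$$
Y=\int_0^\infty S\,dt,\qquad \tau_c=\frac1Y\int_0^\infty tS\,dt .
$$

In a two-color experiment, $\tau_c$ is the shift of the centroid of the trace, whatever the pulse shapes.

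To solve Eq. (1), we remove the surface by extending the source evenly to $z<0$ and iterate in $P$. A history is a sequence $x_0\to\dots\to x_N=x$. Its weight is $dw=Q_{x_0}\prod_{j=1}^NP(x_j,x_{j-1})\,dx_{j-1}$, and $\int dw$ includes the sum over $N\ge0$. Then

$$
S(t)=\int dw\int\prod_{j=0}^N\big(dt_j\,e^{-t_j/\tau_j}\big)\,\delta\Big(t-\sum_jt_j\Big)\,\mathbb E\,K(Z).\tag{3}
$$

Here $Z$ is the displacement of a particle moving with speed $v_j$ for a time $t_j$ in stage $j$. Its direction is redrawn at the start of each stage and at the points of a Poisson process of rate $\Gamma$, and $\mathbb E$ averages over these flights. The function $K$ is the overlap of the pump and probe profiles:

$$
K(Z)=\frac{d_1e^{-|Z|/d_1}-d_2e^{-|Z|/d_2}}{d_1-d_2}=\int_0^\infty dq\,W(q)\cos qZ,\qquad
W=\frac{2(d_1+d_2)/\pi}{(1+q^2d_1^2)(1+q^2d_2^2)} .\tag{4}
$$

The case $d_1=d_2$ is understood as a limit. The function $K$ decreases strictly with $|Z|$, and $\omega(q)=-qW'/W$ is positive and increasing. Since the energies in a history are ordered, the total weight of $N$ collisions is $O(c^N/N!)$ for some constant $c$. This justifies the termwise operations below.

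For a single stage we transform in $z$ and $t$ and put $p=s+\Gamma+1/\tau$, with $s\ge0$. A unit source gives $(p+iqv\mu)f=1+\Gamma\bar f$. Averaging over $\mu$ yields the standard one-speed propagator [12],

$$
F=\frac1{D-\Gamma},\qquad D=p\,\frac{\tan\theta}{\theta},\qquad \theta=\arctan\frac{qv}{p}.
$$

The Laplace transform of the signal is therefore

$$
\tilde S(s)=\int dw\int_0^\infty dq\,W\,G,\qquad G=\prod_{j=0}^NF_j .\tag{5}
$$

We now turn to the results, beginning with the trace itself.

**i)** *For every cascade and every $t>0$, $S(t)$ increases strictly with $\Gamma$.*

A Poisson process of rate $\Gamma_2>\Gamma_1$ is obtained by adding independent points to one of rate $\Gamma_1$. We fix all collision times and insert the new points one at a time. Each insertion in a mobile stage replaces a displacement $\ell\mu$ by $\xi=\ell_1\mu_1+\ell_2\mu_2$, where $\ell_1+\ell_2=\ell$ and the cosines are independent and uniform.

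Let $K_1(u)$ be $K(u+Z')$ averaged over the displacement $Z'$ of all other flights. Averaging an even function $g$, strictly decreasing in $|u|$, over a flight of length $\ell'$ preserves both properties. Indeed, the derivative of the average is $[g(u+\ell')-g(u-\ell')]/2\ell'$, which is negative for $u>0$. Thus $K_1$ is even and strictly decreasing in $|u|$.

The density of $\xi$ is a symmetric trapezoid on $[-\ell,\ell]$. Hence $\mathrm{Prob}(|\xi|\le u)$ is concave and nonlinear, and for $0<u<\ell$ it exceeds $u/\ell=\mathrm{Prob}(|\ell\mu|\le u)$. It follows that

$$
\mathbb E K_1(\xi)-\mathbb E K_1(\ell\mu)=\int_0^\ell du\,[-K_1'(u)]\,\big[\mathrm{Prob}(|\xi|\le u)-u/\ell\big]>0 .
$$

This step is an elementary case of the peakedness comparisons of Birnbaum and Proschan [13]. An insertion in the last stage has positive probability, so Eq. (3) proves i).

For $Q_x>0$, two relaxation times then increase strictly with $T$: the area time $Y/S(0^+)$, and the last time at which $S$ equals a given fraction of $S(0^+)$.

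The same holds for a fit at fixed amplitude, with arbitrary pulses. We use a standard comparison principle [14]: *if $\Phi_2-\Phi_1$ has a strictly positive derivative, and $s_1,s_2\in(0,\infty)$ minimize the differentiable functions $\Phi_1,\Phi_2$, then $s_2<s_1$.* Minimality gives $(\Phi_2-\Phi_1)(s_2)\le(\Phi_2-\Phi_1)(s_1)$, so $s_2\le s_1$. Equality would make both derivatives vanish at the same point, which is excluded.

Let $I_s$ be the trace produced by $e^{-st}$, and let $A>0$ be independent of $T$. Put $\Phi=\int d\nu\,(I-AI_s)^2$, where $\nu$ is any finite weight on the delays that overlaps the signal. For $\Gamma_2>\Gamma_1$,

$$
\partial_s(\Phi_2-\Phi_1)=-2A\int d\nu\,\big(I^{(2)}-I^{(1)}\big)\,\partial_sI_s>0 .
$$

So the fitted time $1/s$, whenever it exists, increases strictly with $T$.

For the size of the effect we need the derivatives of $F$. For $0<\theta<\pi/2$ define

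$$
\begin{aligned}
U&=1-\theta\cot\theta=\sum_{k\ge1}c_k\theta^{2k},\\
V&=\frac{\theta^2}{\sin^2\theta}-1=\sum_{k\ge1}(2k-1)c_k\theta^{2k},\\
X&=\frac{2\theta}{\sin2\theta}-1=\sum_{k\ge1}(4^k-2)c_k\theta^{2k},
\end{aligned}\tag{6}
$$

where $c_k=2\zeta(2k)/\pi^{2k}>0$ and $c_1=1/3$. The last two series follow from $V=\theta U'-U$ and $X=U(2\theta)-2U(\theta)$.

Using $q\partial_q\theta=-p\,\partial_p\theta=\sin\theta\cos\theta$, we find

$$
\partial_pD=\frac1{1+V},\qquad \frac{D}{\partial_pD}=p(1+X),\qquad
\kappa\equiv\frac{\partial_p^2D}{\partial_pD}=\frac{2U}{p(1+X)},
$$

and $q\partial_qD=D-p\,\partial_pD$. With $y=p(1+X)-\Gamma(1+V)$ and $a=V/X$, this gives

$$
m\equiv-\partial_s\ln F=\frac1y,\qquad
\phi\equiv-q\partial_q\ln F=pXm,\qquad
n\equiv\partial_\Gamma\ln F=Vm=\frac{a\phi}{p}.\tag{7}
$$

Since $m=F\,\partial_pD$ and $\partial_pD$ depends only on $q/p$, we also have

$$
\partial_\Gamma\ln m=\kappa+n,\qquad -q\partial_q\ln m=p\kappa+\phi .\tag{8}
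$$

For an immobile stage, $\kappa=n=\phi=0$. For a mobile stage, $\theta$ increases with $q$, and four properties hold.

(a) *The ratio $a$ decreases from $1/2$.* It is a weighted mean of the numbers $(2k-1)/(4^k-2)$, which decrease from $1/2$. The weights, proportional to $(4^k-2)c_k\theta^{2k}$, shift to larger $k$ as $\theta$ grows. (This is the Biernacki–Krzyż argument, and $a<1/2$ is Wilker's inequality [15].)

(b) *The product $a(1+X)$ increases.* It equals $V/(1-\sin2\theta/2\theta)$. Here $V/\theta^2$ increases, while $(1-\sin2\theta/2\theta)/\theta^2=2\int_0^1du\,\sin^2(u\theta)/\theta^2$ decreases.

(c) *$V<2U$.* We have $V=\theta^2-2U+U^2$, with $\theta^2<3U$ and $U<1$.

(d) *Both $y/(1+X)$ and $y-pX/2$ are positive and increase.* The first equals $p-\Gamma(1-U)$. The second equals $(p-\Gamma)(1+V)+p(X-2V)/2$, and the series for $X-2V$ has nonnegative coefficients.

In particular, $m$ falls strictly from $1/(s+1/\tau)$ to zero. Also, (d) gives $pX/2<y<p(1+X)$, and Eq. (6) gives $X\ge2U$. Hence

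$$
p\kappa\le\phi\le2 .\tag{9}
$$

Let $\tau_*$ be the supremum of the lifetimes of the mobile states in the histories, including the observed level. If lifetimes decrease with excitation energy, $\tau_*$ is simply the lifetime of that level.

**ii)** *For every cascade, all speeds, and all depths $d_1,d_2$,*

$$
0<\Big(\Gamma+\frac1{\tau_*}\Big)\frac{\partial\ln Y}{\partial\Gamma}<\frac12,\qquad
-\frac12<\Big(\Gamma+\frac1{\tau_*}\Big)\frac{\partial\ln\tau_c}{\partial\Gamma}<\frac23 .\tag{10}
$$

*The constant $1/2$ in the bound on $Y$ cannot be lowered.*

The idea is to compare a change of $\Gamma$ with a dilation of $q$. Suppose that a bounded function $H>0$ satisfies $0<\partial_\Gamma H\le-\beta\,q\partial_qH$ for a constant $\beta$. Integration by parts gives

$$
0<\partial_\Gamma\int WH\,dq\le\beta\int WH\,(1-\omega)\,dq<\beta\int WH\,dq .\tag{11}
$$

Set $s=0$ and $p_*=\Gamma+1/\tau_*$. By Eq. (7) and (a), every stage has $n_j\le\phi_j/2p_*$. So $H=G$ satisfies the hypothesis with $\beta=1/2p_*$, and integration over histories proves the bound on $Y$.

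The first moment $Y\tau_c=-\tilde S'(0)$ is built in the same way from the terms $H=m_iG$. By Eq. (8), stage $i$ contributes $\kappa_i+2n_i$ to $\partial_\Gamma\ln H$ and $p_i\kappa_i+2\phi_i$ to $-q\partial_q\ln H$. From (a) and Eq. (9),

$$
p_i(\kappa_i+2n_i)\le p_i\kappa_i+\phi_i\le\tfrac23\,(p_i\kappa_i+2\phi_i).
$$

The other stages contribute as before, so Eq. (11) holds with $\beta=2/(3p_*)$. Thus $0<p_*\partial_\Gamma\ln(Y\tau_c)<2/3$. Subtracting the bound on $Y$ completes Eq. (10).

For optimality, take primary electrons only and let $\Gamma\to\infty$ with $\tau$ and the diffusion length $L=v\sqrt{\tau/3\Gamma}$ fixed. Then $F\to\tau/(1+q^2L^2)$ and $pn\to q^2L^2/(1+q^2L^2)$, with $F\le\tau$ and $pn\le1$ throughout. By dominated convergence, $p\,\partial_\Gamma\ln Y\to-\tfrac12\,d\ln R/d\ln L$, where

$$
R(L)=\int_0^\infty\frac{W\,dq}{1+q^2L^2}=1-\frac{L^2}{(L+d_1)(L+d_2)} .
$$

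For $L\gg d_1,d_2$ we have $R\simeq(d_1+d_2)/L$, so this limit approaches $1/2$.

Next we consider relaxation times that depend only on the shape of the trace. They do not follow from i), because a free amplitude can absorb the growth of the signal.

**iii)** *Suppose that the level is filled by the pump, by immobile parents such as localized $d$ holes, or by both. Then $\tau_c$ increases strictly with $\Gamma$. So does the time $1/s$ obtained by minimizing $\int_0^\infty(S-Ae^{-st})^2dt$ over both $A$ and $s$. This holds for all lifetimes, speeds, and depths.*

In this case $\tilde S=h(s)\int WF\,dq$, with $h$ independent of $\Gamma$. Let $\langle\cdot\rangle$ denote the average over $q$ with weight $WF$, and put

$$
M(s,\Gamma)=-\partial_s\ln\int WF\,dq=\langle m\rangle .
$$

We show that $\partial_\Gamma M>0$ for every $s\ge0$. Equations (7) and (8) give

$$
\partial_\Gamma M=\big\langle m\kappa+(2m-M)\,n\big\rangle .\tag{12}
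$$

The vanishing of $\int_0^\infty dq\,\partial_q[qWF(m-M)]$, together with $\langle m-M\rangle=0$, gives

$$
\big\langle pm\kappa+(2m-M)\,\phi\big\rangle=-\big\langle(m-M)\,\omega\big\rangle .\tag{13}
$$

There is a unique $q_0>0$ with $m(q_0)=M$, and a subscript 0 will denote values at this point. We subtract $a_0/p$ times Eq. (13) from Eq. (12):

$$
\partial_\Gamma M=\big\langle mB\big\rangle-\frac{a_0}{p}\big\langle(m-M)(\omega-\omega_0)\big\rangle,\qquad
B=(1-a_0)\kappa+(2m-M)\,X\,(a-a_0).\tag{14}
$$

The second term, including its sign, is nonnegative because $m$ decreases and $\omega$ increases. It remains to show that $B>0$. The first term of $B$ exceeds $\kappa/2$, by (a). Its second term is nonnegative if $q\le q_0$, and also if $2m\le M$.

In the remaining range, $r=M/m=y/y_0$ lies between 1 and 2, and $2m-M=(2-r)/y$. Using (b), and then the two parts of (d), we get

$$
a_0-a\le a\,\frac{X-X_0}{1+X_0}\le\frac{2a\,(r-1)\,y_0}{p\,(1+X_0)}\le\frac{2a\,(r-1)\,y}{p\,(1+X)} .
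$$

Since $aX=V$ and $(2-r)(r-1)\le1/4$, property (c) gives

$$
(2m-M)\,X\,(a_0-a)\le\frac{2(2-r)(r-1)V}{p\,(1+X)}\le\frac{V}{2p\,(1+X)}<\frac{U}{p\,(1+X)}=\frac\kappa2 .
$$

Hence $B>0$ for all $q>0$, and $\partial_\Gamma M>0$.

The claim for the mean delay follows from $\tau_c=M(0,\Gamma)-h'(0)/h(0)$. For the fit, eliminating $A$ leaves the residual $\int S^2dt-2s\tilde S(s)^2$. Its minimum is attained, because $s\tilde S^2$ vanishes as $s\to0$ and as $s\to\infty$. The best $s$ therefore minimizes $\Phi=-\ln\tilde S-\frac12\ln s$. Since $\partial_\Gamma\partial_s\Phi=\partial_\Gamma M>0$, the comparison principle completes the proof of iii).

The restriction on the parents cannot simply be dropped.

**iv)** *If a level is fed by both an immobile hole and a mobile electron, $\tau_c$ can decrease with temperature.*

Let the hole have lifetime $\tau_h$, label the parent electron by 1, and take $Q_x=0$. With fixed positive weights $w_h$ and $w_e$,

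$$
\tilde S=\frac{w_hJ_h}{1+s\tau_h}+w_eJ_e,\qquad J_h=\int WF\,dq,\qquad J_e=\int WF_1F\,dq .
$$

The Auger fraction of the yield is $\eta=w_hJ_h/(w_hJ_h+w_eJ_e)$, evaluated at $s=0$. The mean delay is $\eta\tau_h$ plus a term independent of $\tau_h$, and

$$
\partial_\Gamma\eta=-\eta(1-\eta)\,\partial_\Gamma\ln(J_e/J_h).
$$

Now multiply both depths by $\Lambda$. For small $q$ we have $n_j\simeq q^2v_j^2\tau_j/3p_j^2$, and $n_j/q^2$ is bounded. Also $\int q^2W\,dq=-K''(0)=1/d_1d_2$. Rescaling $q$ and using dominated convergence, we obtain

$$
\lim_{\Lambda\to\infty}\Lambda^2\,\partial_\Gamma\ln\frac{J_e}{J_h}=\frac{v_1^2\tau_1}{3p_1^2d_1d_2}>0 .
$$

Thus $\partial_\Gamma\eta<0$ for a sufficiently large $\Lambda$, and then $\partial_\Gamma\tau_c<0$ for a sufficiently large $\tau_h$. Physically, phonons confine the cascade electrons during two stages but the Auger electrons during only one. Heating then favors the prompt channel, and the centroid moves forward although the signal rises at every delay.

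We finally apply the bounds to Cu. Integrating Eq. (10) between two temperatures gives

$$
1<\frac{Y_2}{Y_1}<\rho^{1/2},\qquad \rho^{-1/2}<\frac{\tau_{c,2}}{\tau_{c,1}}<\rho^{2/3},\qquad
\rho=\frac{1+\Gamma_2\tau_*}{1+\Gamma_1\tau_*}.\tag{15}
$$

With the collision times of Ref. [5], $1/\Gamma=170$ fs at 50 K and 30 fs at 300 K, the upper limits are as follows.

| $\tau_*$ | limit on $Y_2/Y_1$ | limit on $\tau_{c,2}/\tau_{c,1}$ |
|---|---|---|
| 10 fs | 1.12 | 1.17 |
| 50 fs | 1.44 | 1.62 |
| 150 fs | 1.79 | 2.17 |
| $\infty$ | 2.38 | 3.18 |

These numbers require no knowledge of the velocities, the optical constants, or the cascade. They show that the effect must fade for short-lived states, as KBB found at high energy.

Equation (15) can also be read as a lower bound on the lifetime. The measured times at 0.6 eV are 105 fs and 175 fs [4,5]. If these were mean delays, they would require $\rho>(5/3)^{3/2}$, that is, $\tau_*>55$ fs, however strongly the level is refilled. Since the published values come from fits, this figure only illustrates the method. A two-color centroid measurement would provide the proper input.

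In summary, we have turned the numerical explanation of Ref. [5] into exact statements for all scattering rates. With any cascade, heating raises the 2PPE signal at every delay and lengthens the relaxation time fitted at fixed amplitude. For $\Gamma\propto T$ the yield grows more slowly than $\sqrt T$, and a faster rise would point to a mechanism outside Eq. (1). The mean delay and the free-amplitude fit increase when the parents are immobile, while competing channels can reverse the trend of the mean delay.

These results assume isotropic elastic scattering and a specular surface. We have not determined the sign of the change in $\tau_c$ for the full cascade of Cu, nor whether the constants in its bounds are optimal. Our statement on the free-amplitude fit applies to the deconvolved trace. Extending it to finite pulses, and treating diffusely reflecting surfaces, remain open problems.

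---

[1] C. A. Schmuttenmaer *et al.*, Phys. Rev. B **50**, 8957 (1994).

[2] M. Bauer, A. Marienfeld, and M. Aeschlimann, Prog. Surf. Sci. **90**, 319 (2015).

[3] M. Aeschlimann, M. Bauer, and S. Pawlik, Chem. Phys. **205**, 127 (1996); E. Knoesel, A. Hotzel, and M. Wolf, Phys. Rev. B **57**, 12812 (1998).

[4] H. Petek, H. Nagano, and S. Ogawa, Appl. Phys. B **68**, 369 (1999). The values used here are those quoted in Ref. [5].

[5] R. Knorren, G. Bouzerar, and K. H. Bennemann, arXiv:cond-mat/0003305.

[6] R. Knorren, K. H. Bennemann, R. Burgermeister, and M. Aeschlimann, Phys. Rev. B **61**, 9427 (2000).

[7] R. Knorren, G. Bouzerar, and K. H. Bennemann, arXiv:cond-mat/0002293.

[8] M. Battiato, K. Carva, and P. M. Oppeneer, Phys. Rev. Lett. **105**, 027203 (2010).

[9] Y. Beyazit *et al.*, arXiv:1910.14309; F. Kühne *et al.*, Phys. Rev. Research **4**, 033239 (2022); M. Heckschen *et al.*, arXiv:2306.12777.

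[10] M. Uehlein, T. Held, C. Seibel, S. T. Weber, and B. Rethfeld, arXiv:2606.05457.

[11] V. V. Kabanov and A. S. Alexandrov, Phys. Rev. B **78**, 174514 (2008).

[12] K. M. Case and P. F. Zweifel, *Linear Transport Theory* (Addison-Wesley, Reading, 1967); J. C. J. Paasschens, Phys. Rev. E **56**, 1135 (1997).

[13] Z. W. Birnbaum, Ann. Math. Statist. **19**, 76 (1948); F. Proschan, Ann. Math. Statist. **36**, 1703 (1965).

[14] D. M. Topkis, Oper. Res. **26**, 305 (1978).

[15] M. Biernacki and J. Krzyż, Ann. Univ. Mariae Curie-Skłodowska A **9**, 135 (1955); J. B. Wilker, Problem E 3306, Amer. Math. Monthly **96**, 55 (1989).
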